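\documentclass[reqno,12pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\geq{\geqslant}
\def\leq{\leqslant}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\LL{\mathscr{L}}
\def\ep{\epsilon}

\begin{document}

\title[A short proof of the averaging rates]{A short proof of the strong and weak averaging rates for slow-fast SDEs driven by $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the result of Sun, Xie and Xie that, for slow-fast stochastic differential equations with $\alpha$-stable noise, $\alpha\in(1,2)$, averaging holds with strong order $1-1/\alpha$ and weak order $1$. The strong order is obtained for merely Lipschitz coefficients, from a pathwise contraction and a discrete martingale inequality. The weak order follows from Duhamel's formula and an elementary interpolation. No Poisson equation is used.
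\end{abstract}

\maketitle

\section{Introduction}

When a system has two widely separated time scales, the slow variable feels the fast one mainly through its equilibrium distribution. The averaging principle makes this precise. For diffusions it goes back to Khasminskii \cite{K}, who froze the slow variable on short time intervals. With Wiener noise the error has strong order $1/2$ and weak order $1$, see e.g. \cite{L,B}.

Stable noise has infinite variance, so the mean-square arguments of that theory do not apply to it. Strong averaging with such noise was proved by Bao, Yin and Yuan \cite{BYY}. The sharp rates were found by Sun, Xie and Xie \cite{SXX} for the system
\begin{equation}\label{Eq}
\left\{\begin{aligned}
dX^{\ep}_t&=b(X^{\ep}_t,Y^{\ep}_t)\,dt+dL^1_t, & X^{\ep}_0&=x\in\RR^{d_1},\\
dY^{\ep}_t&=\ep^{-1}f(X^{\ep}_t,Y^{\ep}_t)\,dt+\ep^{-1/\alpha}dL^2_t, & Y^{\ep}_0&=y\in\RR^{d_2}.
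\end{aligned}\right.
\end{equation}
Here $\ep\in(0,1]$, $\alpha\in(1,2)$, and the isotropic $\alpha$-stable processes $L^1$ and $L^2$ are independent. They showed that the strong order is $1-1/\alpha$ and the weak order is $1$. Following \cite{PV,B}, their proof applies It\^o's formula to the solution of a Poisson equation. Most of the work goes into the regularity of this solution in the slow variable, which is derived from the decay of mixed derivatives of the frozen flow. The Poisson equation, or corrector, is also used in the extensions to multiplicative stable noise \cite{YY,SW}. In particular, Su and Wang \cite{SW} combine it with mollification to treat a Lipschitz $b$ and a drift $f$ that is twice differentiable in $y$.

The aim of this paper is to prove both theorems of \cite{SXX} by a shorter route. For the strong rate we run the fast equation along the \emph{averaged} path $\bar X$ instead of $X^\ep$. Gronwall's inequality absorbs the difference. Since $\bar X$ is independent of $L^2$, it may then be treated as deterministic. Next we cut the fast noise into blocks of one unit of fast time. Deleting a block changes the solution by at most the size of the block times an exponentially decaying factor. The error over $N\approx T/\ep$ blocks is therefore controlled by $\ep$ times the Euclidean norm of $N$ independent variables with tail index $\alpha$, which is of order $\ep N^{1/\alpha}$. This argument differentiates neither $b$ nor $f$, and it needs no stochastic calculus and no Lyapunov function.

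For the weak rate some smoothness is needed. However, we only prove that derivatives of the frozen flow are \emph{bounded}. The required decay then comes from ergodicity by interpolation.

Several ingredients are borrowed. Pepin \cite[Section 6]{P} drives the fast equation by the averaged process and conditions on the latter, in a linear Brownian example. The martingale approximation is due to Gordin \cite{G}, and bounding martingale projections by altering one input is the idea behind Wu's dependence measures \cite{W}. The closest argument we know is that of Sheng, Wu and Yin \cite{SWY}. For Brownian mean-field forward-backward systems with Lipschitz coefficients, they obtain the strong order $1/2$ without a Poisson equation, by combining a bound on the conditional bias with a Gordin decomposition on a mesh of order $\ep$. Their estimates are in mean square; here the pathwise bound \eqref{dk} takes their place. Interpolation between ergodicity and regularity in the slow parameter is used by Hairer and Li \cite[Section 4.4]{HL}.

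Section 2 contains the statements. Section 3 treats the fast equation along a prescribed path. The two theorems are proved in Subsections 4.1 and 4.2. The Appendix recalls standard facts on stable processes and proves two routine lemmas.

\section{Notations and main results}

We write $\|Z\|_p=(\EE|Z|^p)^{1/p}$ for a random variable $Z$, and $m(x,y)=1+|x|+|y|$. For $k\in\{1,2\}$, $\gamma\in(0,1)$ and a $C^k$ function $g$, put
$$
\|g\|_{C^{k+\gamma}_b}:=\sum_{j=1}^k\sup_v|\nabla^jg(v)|+\sup_{v\neq v'}\frac{|\nabla^kg(v)-\nabla^kg(v')|}{|v-v'|^\gamma}.
$$
We say that $g\in C^{k+\gamma}_b$ if this is finite. As in \cite{SXX}, $g$ itself may be unbounded. Constants $C$ may depend on $\alpha$, the dimensions, $b,f,\gamma,p$ and $T$, but never on $\ep$, $x$ or $y$.

Throughout the paper we assume that there are $K,\beta>0$ such that, for all $x,x',y,y'$,
\begin{gather}
|b(x,y)-b(x',y')|+|f(x,y)-f(x',y')|\leq K(|x-x'|+|y-y'|),\label{Lip}\\
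\langle f(x,y)-f(x,y'),y-y'\rangle\leq-\beta|y-y'|^2.\label{Dis}
\end{gather}
Lemma \ref{Linv} below shows that the frozen equation
\begin{equation}\label{Fr}
dY^{x,y}_t=f(x,Y^{x,y}_t)\,dt+dL^2_t,\qquad Y^{x,y}_0=y,
\end{equation}
has a unique invariant probability measure $\mu^x$, and that $\bar b(x):=\int b(x,z)\mu^x(dz)$ is Lipschitz. The averaged equation is
\begin{equation}\label{Av}
d\bar X_t=\bar b(\bar X_t)\,dt+dL^1_t,\qquad \bar X_0=x.
\end{equation}
All these equations have Lipschitz drift and additive noise, so Picard iteration solves them uniquely, path by path.

\begin{theorem}[Strong convergence]\label{T1}
Assume \eqref{Lip} and \eqref{Dis}. For $T>0$ and $p\in[1,\alpha)$ there is $C>0$ such that, for all $x,y$ and $\ep\in(0,1]$,
$$
\EE\Big(\sup_{t\in[0,T]}|X^\ep_t-\bar X_t|^p\Big)\leq C\,m(x,y)^p\,\ep^{p(1-1/\alpha)}.
$$
\end{theorem}

\begin{example}
The order is optimal, as shown in \cite[Example 2.2]{SXX}. Take $d_1=d_2=1$, $b(x,y)=y$, $f(x,y)=-y$ and $Y^\ep_0=0$. Then $\bar b=0$ and
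$$
X^\ep_t-\bar X_t=\ep^{1-1/\alpha}\int_0^t\big(1-e^{-(t-s)/\ep}\big)\,dL^2_s.
$$
The last integral has the law of $c_\ep L^2_1$, where $c_\ep\to t^{1/\alpha}$ as $\ep\to0$.
\end{example}

\begin{theorem}[Weak convergence]\label{T2}
Assume in addition that $b$ is bounded and that $b,f\in C^{2+\gamma}_b(\RR^{d_1+d_2})$ for some $\gamma\in(\alpha-1,1)$. For $T>0$ there is $C>0$ such that, for all $\phi\in C^{2+\gamma}_b(\RR^{d_1})$, all $x,y$ and $\ep\in(0,1]$,
$$
\sup_{t\in[0,T]}\big|\EE\phi(X^\ep_t)-\EE\phi(\bar X_t)\big|\leq C\|\phi\|_{C^{2+\gamma}_b}\,m(x,y)\,\ep.
$$
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1 and 2.3 of \cite{SXX}. The first of those assumes $b\in C_b^{1+\gamma,2+\delta}$ and $f\in C_b^{1+\gamma,2+\gamma}$, which implies \eqref{Lip}. The second assumes $b,f\in C_b^{2+\gamma,2+\gamma}$. In that class every second derivative is bounded, and is Lipschitz or $\gamma$-H\"older in each of $x$ and $y$, so $b,f\in C^{2+\gamma}_b(\RR^{d_1+d_2})$. The further hypothesis $\sup_x|f(x,0)|<\infty$ of \cite{SXX} is not needed here.
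\end{remark}

\section{The fast equation along a prescribed path}

Let $L$ be a process with the law of $L^2$. For a c\`adl\`ag path $\xi:[0,\infty)\to\RR^{d_1}$, let $Y^{\xi,y}$ solve
\begin{equation}\label{Path}
dY_t=f(\xi_t,Y_t)\,dt+dL_t,\qquad Y_0=y.
\end{equation}
A constant path gives the frozen equation. For deterministic $\xi$, Gronwall's inequality and \eqref{tail} show that $\sup_{s\leq t}|Y^{\xi,y}_s|$ is integrable for every $t$. We estimate the mean of $b(\xi_t,Y^{\xi,y}_t)$ in Subsection 3.1, and its fluctuations in Subsection 3.2.

\subsection{The frozen equation}

\begin{lemma}\label{Lcon}
Let $Y$ and $Y'$ solve the equation in \eqref{Path} on $[s,\infty)$, with paths $\xi$ and $\xi'$ and with the same increments of the noise. Then, for $t\geq s$,
\begin{equation}\label{con}
|Y_t-Y'_t|\leq e^{-\beta(t-s)}|Y_s-Y'_s|+K\int_s^te^{-\beta(t-r)}|\xi_r-\xi'_r|\,dr.
\end{equation}
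\end{lemma}

\begin{proof}
The noise cancels, so $Y-Y'$ is locally Lipschitz in time. By \eqref{Lip} and \eqref{Dis},
$\frac{d}{dt}|Y_t-Y'_t|\leq-\beta|Y_t-Y'_t|+K|\xi_t-\xi'_t|$ for almost every $t$. Integrating gives \eqref{con}.
\end{proof}

\begin{lemma}\label{Linv}
Equation \eqref{Fr} has a unique invariant probability measure $\mu^x$, and $\bar b$ is Lipschitz. Moreover, for every deterministic c\`adl\`ag $\xi$ and $t\geq0$,
\begin{equation}\label{bias}
\big|\EE b(\xi_t,Y^{\xi,y}_t)-\bar b(\xi_t)\big|\leq Ce^{-\beta t}m(\xi_t,y)+C\int_0^te^{-\beta(t-r)}|\xi_r-\xi_t|\,dr.
\end{equation}
\end{lemma}

\begin{proof}
The probability measures with finite first moment form a complete space for the Wasserstein distance $W_1$. By \eqref{con}, the transition operator $P^x_t$ of \eqref{Fr} contracts this space by the factor $e^{-\beta t}$. Let $\mu^x$ be the fixed point of $P^x_1$. Since the operators commute, $\mu^x$ is fixed by every $P^x_t$. By \eqref{con} again, $P^x_tg(y)\to\mu^x(g)$ for all $y$ and all bounded Lipschitz $g$, so there is no other invariant probability measure.

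Apply \eqref{con} to stationary solutions with parameters $x$ and $x'$, and let $t\to\infty$. This gives $W_1(\mu^x,\mu^{x'})\leq K\beta^{-1}|x-x'|$. Hence $\bar b$ is Lipschitz and $\int|z|\mu^x(dz)\leq C(1+|x|)$.

Finally, fix $t$ and let $Z$ be a stationary solution, driven by $L$, of the frozen equation with parameter $\xi_t$. The left side of \eqref{bias} is at most $K\EE|Y^{\xi,y}_t-Z_t|$, and \eqref{con} gives the claim.
\end{proof}

\subsection{The fluctuation estimate}

The exponent in Theorem \ref{T1} comes from the following bound, which is uniform in the path and in the starting point.

\begin{proposition}\label{Pfl}
Let $p\in[1,\alpha)$. For every deterministic c\`adl\`ag $\xi$, every $y$ and every integer $N\geq1$, the process $g_t:=b(\xi_t,Y^{\xi,y}_t)$ satisfies
$$
\Big\|\sup_{t\leq N}\Big|\int_0^t(g_s-\EE g_s)\,ds\Big|\Big\|_p\leq CN^{1/\alpha},
$$
where $C$ does not depend on $\xi$, $y$ or $N$.
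\end{proposition}

\begin{proof}
The blocks $B_k:=(L_{k+s}-L_k)_{s\in[0,1]}$, $k=0,1,\dots$, are independent and identically distributed. Put $\zeta_k:=\sup_{s\in[0,1]}|B_k(s)|$ and $\eta_k:=\zeta_k+\EE\zeta_k$. Let $\EE_k$ denote integration over $B_k,B_{k+1},\dots$, that is, conditional expectation given $B_0,\dots,B_{k-1}$. Since $g_t$ depends only on the blocks with $k<t$,
$$
g_t-\EE g_t=\sum_{k<t}d_k(t),\qquad d_k(t):=\EE_{k+1}g_t-\EE_kg_t.
$$

Fix $k$ and write $Y=Y^{\xi,y}$. Let $Y'$ and $g'$ be obtained from $Y$ and $g$ by replacing $B_k$ with the zero path. Then $Y'=Y$ on $[0,k]$, and Gronwall's inequality gives $|Y-Y'|\leq e^K\zeta_k$ on $[k,k+1]$. After time $k+1$ the two noises have the same increments, so \eqref{con} applies. Thus $|g_t-g'_t|\leq Ce^{-\beta(t-k)}\zeta_k$ for all $t\geq k$. As $g'_t$ does not depend on $B_k$, we have $d_k(t)=(\EE_{k+1}-\EE_k)(g_t-g'_t)$. Therefore
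\begin{equation}\label{dk}
|d_k(t)|\leq Ce^{-\beta(t-k)}\eta_k,\qquad t\geq k.
\end{equation}

Set $D_k:=\int_k^\infty d_k(s)\,ds$. Then $D_k$ is a function of $B_0,\dots,B_k$, with $\EE_kD_k=0$ and $|D_k|\leq C\eta_k$. Moreover,
$$
\int_0^t(g_s-\EE g_s)\,ds=\sum_{k<t}D_k-\sum_{k<t}\int_t^\infty d_k(s)\,ds.
$$
Let $S:=(\sum_{k<N}\eta_k^2)^{1/2}$. For $t\leq N$, the last sum has modulus at most $C\sum_{k<t}e^{-\beta(t-k)}\eta_k\leq CS$ by \eqref{dk}. The first sum is a discrete martingale, and the Burkholder--Davis--Gundy inequality gives
$$
\Big\|\max_{n\leq N}\Big|\sum_{k<n}D_k\Big|\Big\|_p\leq C\Big\|\Big(\sum_{k<N}|D_k|^2\Big)^{1/2}\Big\|_p\leq C\|S\|_p.
$$

It remains to show that $\|S\|_p\leq CR$, where $R:=N^{1/\alpha}$. By \eqref{tail}, $\PP(\eta_0>r)\leq Cr^{-\alpha}$ for all $r>0$. Split each $\eta_k$ at the level $R$. Since $u\mapsto u^{p/2}$ is subadditive and concave,
\begin{align*}
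\EE S^p&\leq\big(N\,\EE[\eta_0^21_{\{\eta_0\leq R\}}]\big)^{p/2}+N\,\EE[\eta_0^p1_{\{\eta_0>R\}}]\\
&\leq C(NR^{2-\alpha})^{p/2}+CNR^{p-\alpha}\leq CR^p.\qedhere
\end{align*}
\end{proof}

\section{Proof of main results}

From now on $L_t:=\ep^{-1/\alpha}L^2_{\ep t}$. This process has the law of $L^2$ and is independent of $L^1$. The process $t\mapsto Y^\ep_{\ep t}$ solves \eqref{Path} along the path $t\mapsto X^\ep_{\ep t}$.

\subsection{The proof of Theorem \ref{T1}}

Put
$$
\xi_t:=\bar X_{\ep t},\qquad g_t:=b(\xi_t,Y^{\xi,y}_t),\qquad \Delta_t:=\sup_{s\leq t}|X^\ep_s-\bar X_s|.
$$
By \eqref{con}, $|Y^\ep_s-Y^{\xi,y}_{s/\ep}|\leq K\beta^{-1}\Delta_s$. Hence $|b(X^\ep_s,Y^\ep_s)-g_{s/\ep}|\leq C\Delta_s$. Since
$$
X^\ep_t-\bar X_t=\int_0^t\big[b(X^\ep_s,Y^\ep_s)-g_{s/\ep}\big]ds+\ep\int_0^{t/\ep}\big[g_s-\bar b(\xi_s)\big]ds,
$$
Gronwall's inequality yields, path by path,
\begin{equation}\label{split}
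\Delta_T\leq C\ep\sup_{t\leq T/\ep}\Big|\int_0^t(g_s-\tilde g_s)\,ds\Big|+C\ep\int_0^{T/\ep}|\tilde g_s-\bar b(\xi_s)|\,ds.
\end{equation}
Here $\tilde g_s$ is the mean of $g_s$ over $L$, with $L^1$ held fixed.

The path $\xi$ is a function of $L^1$ alone, so the results of Section 3 apply conditionally on $L^1$. By Proposition \ref{Pfl} with $N=\lceil T/\ep\rceil$, the first term in \eqref{split} has $\|\cdot\|_p$-norm at most $C\ep^{1-1/\alpha}$. For the second term, \eqref{bias} and \eqref{Xbar} give, for $s\leq T/\ep$,
\begin{align*}
\|\tilde g_s-\bar b(\xi_s)\|_p&\leq C\,m(x,y)\Big(e^{-\beta s}+\int_0^se^{-\beta(s-r)}\big(\ep(s-r)\big)^{1/\alpha}dr\Big)\\
&\leq C\,m(x,y)\big(e^{-\beta s}+\ep^{1/\alpha}\big).
\end{align*}
Altogether,
$$
\|\Delta_T\|_p\leq C\ep^{1-1/\alpha}+C\,m(x,y)\big(\ep+\ep^{1/\alpha}\big).
$$
Since $\alpha<2$, we have $1/\alpha>1-1/\alpha$, and the theorem follows.\qed

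\subsection{The proof of Theorem \ref{T2}}

The generator of \eqref{Eq} is $\LL_1+\ep^{-1}\LL_2$, and that of \eqref{Av} is $\bar\LL$, where
\begin{gather*}
\LL_1=-(-\Delta_x)^{\alpha/2}+\langle b,\nabla_x\rangle,\qquad \LL_2=-(-\Delta_y)^{\alpha/2}+\langle f,\nabla_y\rangle,\\
\bar\LL=-(-\Delta_x)^{\alpha/2}+\langle\bar b,\nabla_x\rangle.
\end{gather*}
Define $\hat b_r(x,y):=\EE b(x,Y^{x,y}_r)$ and $u_t(x):=\EE\phi(\bar X_t)$. Lemma \ref{Lsm} bounds both functions in $C^{2+\gamma}_b$, and shows that $\partial_r\hat b_r=\LL_2\hat b_r$ and $\partial_tu_t=\bar\LL u_t$. Formula \eqref{Dyn}, applied to $u_{t-s}(X^\ep_s)$, gives
\begin{equation}\label{weak}
\EE\phi(X^\ep_t)-\EE\phi(\bar X_t)=\int_0^t\EE\big\langle b(X^\ep_s,Y^\ep_s)-\bar b(X^\ep_s),\nabla u_{t-s}(X^\ep_s)\big\rangle\,ds.
\end{equation}
We claim that, for $s\leq T$ and every $w:\RR^{d_1}\to\RR^{d_1}$ with $\sup|w|+\|w\|_{C^{1+\gamma}_b}\leq1$,
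\begin{equation}\label{claim}
\big|\EE\big\langle b(X^\ep_s,Y^\ep_s)-\bar b(X^\ep_s),w(X^\ep_s)\big\rangle\big|\leq C\,m(x,y)\big(e^{-\beta s/\ep}+\ep\big).
\end{equation}
The theorem follows by taking for $w$ a multiple of $\nabla u_{t-s}$ and integrating in $s$.

\begin{proof}[Proof of \eqref{claim}]
Mollification preserves the bound on $w$, so we may assume that $\nabla^2w$ is bounded and continuous. Its size will not enter any estimate. Put
$$
G_r(x,y):=\langle\hat b_r(x,y)-\bar b(x),w(x)\rangle,\qquad r\geq0.
$$
Since $\LL_2$ acts only on $y$, we have $\partial_rG_r=\LL_2G_r$. Formula \eqref{Dyn}, applied to $G_{(s-r)/\ep}(X^\ep_r,Y^\ep_r)$, therefore gives Duhamel's formula
\begin{equation}\label{Duh}
\EE G_0(X^\ep_s,Y^\ep_s)=G_{s/\ep}(x,y)+\int_0^s\EE\big[\LL_1G_{(s-r)/\ep}(X^\ep_r,Y^\ep_r)\big]dr.
\end{equation}
Its left side is the expectation in \eqref{claim}.

To bound $\LL_1G_r$ at an arbitrary point $(x,y)$, write $m=m(x,y)$ and $\rho=e^{-\beta r/2}$. For all $z\in\RR^{d_1}$,
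\begin{gather}
|G_r(x+z,y)|\leq C\rho^2(m+|z|),\label{small}\\
|G_r(x+z,y)-G_r(x,y)-\langle\nabla_xG_r(x,y),z\rangle|\leq C|z|^{1+\gamma}.\label{smooth}
\end{gather}
The first bound is \eqref{bias} for a constant path. The second holds because $\hat b_r(\cdot,y)-\bar b$ and $w$ are bounded, and bounded in $C^{1+\gamma}_b$, uniformly in $r$ and $y$. Taking $|z|=\rho$ in these two bounds gives $|\nabla_xG_r(x,y)|\leq C(m\rho+\rho^\gamma)$. In the representation \eqref{frac}, use \eqref{smooth} for $|z|\leq\rho$ and \eqref{small} for $|z|>\rho$. As $1<\alpha<1+\gamma$, this gives
$$
|(-\Delta_x)^{\alpha/2}G_r(x,y)|\leq C\big(\rho^{1+\gamma-\alpha}+m\rho^{2-\alpha}\big).
$$
The smallest of these exponents is $1+\gamma-\alpha$, and $b$ is bounded. Hence
$$
|\LL_1G_r(x,y)|\leq C\,m(x,y)\,e^{-\kappa r},\qquad \kappa:=\beta(1+\gamma-\alpha)/2>0.
$$
By \eqref{XY}, the integral in \eqref{Duh} has modulus at most $C\,m(x,y)\,\ep$. By \eqref{small}, $|G_{s/\ep}(x,y)|\leq C\,m(x,y)\,e^{-\beta s/\ep}$. This proves \eqref{claim}, and with it Theorem \ref{T2}.
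\end{proof}

\section{Appendix}

We use the following standard facts about an isotropic $\alpha$-stable process $L$ in $\RR^d$, see \cite{A,S}. The increment $L_t-L_s$ has the law of $(t-s)^{1/\alpha}L_1$ for $s\leq t$. By L\'evy's inequality and the tail bound for stable laws,
\begin{equation}\label{tail}
\PP\Big(\sup_{s\leq1}|L_s|>r\Big)\leq2\PP(|L_1|>r)\leq Cr^{-\alpha},\qquad r>0.
\end{equation}
In particular $\|\sup_{s\leq T}|L_s|\|_p<\infty$ for $p<\alpha$. The L\'evy measure is $\nu(dz)=c|z|^{-d-\alpha}dz$. By its symmetry, for any $\rho>0$,
\begin{equation}\label{frac}
-(-\Delta)^{\alpha/2}g(x)=\int\big[g(x+z)-g(x)-\langle\nabla g(x),z\rangle1_{\{|z|\leq\rho\}}\big]\nu(dz).
\end{equation}

Let $Z$ solve an equation with Lipschitz drift and additive stable noise, with generator $\LL$ and deterministic $Z_0$. Let $H(t,z)$ be $C^1$ in $t$ and $C^2$ in $z$, with $\nabla H$ and $\nabla^2H$ bounded and $|\partial_tH|\leq C(1+|z|)$. Then It\^o's formula \cite[Theorem 4.4.7]{A} gives
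\begin{equation}\label{Dyn}
\EE H(t,Z_t)=H(0,Z_0)+\int_0^t\EE\big[(\partial_s+\LL)H(s,Z_s)\big]ds.
\end{equation}
The compensated jump integrals are true martingales because $\int(|z|\wedge|z|^2)\nu(dz)<\infty$.

\begin{lemma}
For $p\in[1,\alpha)$ and $0\leq s\leq t\leq T$,
\begin{equation}\label{Xbar}
\|\bar X_t\|_p\leq C(1+|x|),\qquad\|\bar X_t-\bar X_s\|_p\leq C(1+|x|)(t-s)^{1/\alpha}.
\end{equation}
If $b$ is bounded, then also
\begin{equation}\label{XY}
\EE\,m(X^\ep_t,Y^\ep_t)\leq C\,m(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Gronwall's inequality gives $\sup_{t\leq T}|\bar X_t|\leq C(1+|x|+\sup_{t\leq T}|L^1_t|)$, which proves the first bound in \eqref{Xbar}. The second follows from $\bar X_t-\bar X_s=\int_s^t\bar b(\bar X_r)\,dr+L^1_t-L^1_s$.

If $b$ is bounded, then $\EE\sup_{t\leq T}|X^\ep_t|\leq|x|+C$. Let $Z$ be a stationary solution of the frozen equation with parameter $0$, driven by $(\ep^{-1/\alpha}L^2_{\ep t})_{t\geq0}$. By \eqref{con},
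$$
|Y^\ep_t|\leq|Z_{t/\ep}|+|y-Z_0|+K\beta^{-1}\sup_{s\leq T}|X^\ep_s|,
$$
and \eqref{XY} follows.
\end{proof}

\begin{lemma}\label{Lsm}
Under the assumptions of Theorem \ref{T2},
$$
\sup_{t\geq0}\|\hat b_t\|_{C^{2+\gamma}_b}\leq C,\qquad\|\bar b\|_{C^{2+\gamma}_b}\leq C,\qquad\sup_{t\leq T}\|u_t\|_{C^{2+\gamma}_b}\leq C\|\phi\|_{C^{2+\gamma}_b}.
$$
Moreover, $\partial_t\hat b_t=\LL_2\hat b_t$ and $\partial_tu_t=\bar\LL u_t$ in the classical sense.
\end{lemma}

\begin{proof}
Write $v=(x,y)$, $Y_t=Y^{x,y}_t$ and $V_t=(x,Y_t)$. For each noise path, $Y-L^2$ solves an ordinary differential equation. So $Y_t$ is $C^2$ in $v$, and its derivatives solve the variational equations. These have the form $\dot J_t=A_tJ_t+R_t$ with $A_t=\nabla_yf(V_t)$. By \eqref{Dis}, $\langle A_tz,z\rangle\leq-\beta|z|^2$, and hence
$$
\sup_{t\geq0}|J_t|\leq|J_0|+\beta^{-1}\sup_{t\geq0}|R_t|.
$$
We use this three times, for unit vectors $h=(h_1,h_2)$ and $k$.
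\begin{enumerate}
\item For $J=\partial_hY$, we have $J_0=h_2$ and $R_t=\nabla_xf(V_t)h_1$. So $\partial_hY$ is bounded.
\item For $J=\partial_h\partial_kY$, we have $J_0=0$ and $R_t=Q_t:=\nabla^2f(V_t)(\partial_hV_t,\partial_kV_t)$. So $\partial_h\partial_kY$ is bounded.
\item Let primes refer to a point $v'$ with $|v-v'|\leq1$. For $J=\partial_h\partial_kY-\partial_h\partial_kY'$, we have $J_0=0$ and $R_t=(A_t-A'_t)\partial_h\partial_kY'_t+Q_t-Q'_t$. By (1) and (2), $V_t$ and $\nabla V_t$ are uniformly Lipschitz in $v$. So $|R_t|\leq C|v-v'|^\gamma$, and $|J_t|\leq C|v-v'|^\gamma$.
\end{enumerate}
Thus $v\mapsto V_t$ is bounded in $C^{2+\gamma}_b$, uniformly in $t$ and in the noise. The chain rule gives the bound on $\hat b_t$. By \eqref{bias}, $\hat b_t(\cdot,0)\to\bar b$ pointwise, so the Arzel\`a--Ascoli theorem gives the bound on $\bar b$. The same three steps now apply to $x\mapsto\bar X_t$ on $[0,T]$, with $A_t=\nabla\bar b(\bar X_t)$ and with Gronwall's inequality in place of \eqref{Dis}. This gives the bound on $u_t$.

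Both $\hat b_t$ and $u_t$ have the form $\psi_t(z)=\EE g(Z^z_t)$, for a Markov process $Z$ whose generator $\LL$ is $\LL_2$ or $\bar\LL$. The function $\psi$ is continuous in $t$ and bounded in $C^{2+\gamma}_b$. By the Arzel\`a--Ascoli theorem, $\nabla\psi$ and $\nabla^2\psi$ are jointly continuous, and hence so is $\LL\psi$. The Markov property and \eqref{Dyn} give
$$
\psi_{t+\delta}(z)-\psi_t(z)=\int_0^\delta\EE\big[\LL\psi_t(Z^z_r)\big]dr.
$$
So the right derivative of $\psi$ in $t$ is $\LL\psi$. Being continuous, it is the derivative.
\end{proof}

\end{document}
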